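# A short proof of existence and energy dissipation for the Kobayashi–Warren–Carter system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moll, Shirakawa and Watanabe proved that the singular Kobayashi–Warren–Carter system has energy-dissipative solutions for bounded initial data, and described their ω-limit sets. We give a short, self-contained proof of both theorems. The main point is that the two equations of the system are together equivalent to one subgradient inequality with a quadratic error. Lower semicontinuity suffices to pass this inequality to the limit in an unregularized time discretization. The same inequality shows that every weak solution satisfies the energy identity.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded domain with smooth boundary. The Kobayashi–Warren–Carter model of grain boundary motion [KWC] is
$$
\eta_t-\Delta\eta+g(\eta)+\alpha'(\eta)|D\theta|=0,\qquad
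\alpha_0(\eta)\theta_t-\operatorname{div}\Big(\alpha(\eta)\frac{D\theta}{|D\theta|}\Big)=0,
$$
with zero-flux boundary conditions. We make the assumptions of [MSW]:

- $g$ is locally Lipschitz, $g(0)\le0\le g(1)$, and $g$ has a primitive $\hat g\ge0$.
- $\alpha_0$ is locally Lipschitz, $\alpha\in C^2(\mathbb R)$ is convex, $\alpha'(0)=0$, and $\alpha_0,\alpha\ge\delta>0$.
- The initial datum $u_0=(\eta_0,\theta_0)\in L^\infty(\Omega)^2$ satisfies $0\le\eta_0\le1$. Its energy may be infinite.

### Definitions

Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for $L^2(\Omega)$ norms and inner products, and put $\operatorname{TV}(v)=|Dv|(\Omega)$. Set
$$
V=H^1(\Omega)\cap L^\infty(\Omega),\qquad B=BV(\Omega)\cap L^2(\Omega),\qquad X=V\times(B\cap L^\infty(\Omega)),
$$
$$
H=L^2(\Omega)^2,\qquad K=\{(w,v)\in H:\ 0\le w\le1,\ |v|\le\|\theta_0\|_\infty\}.
$$

For $\beta\in V$, $\mathcal H^{N-1}$-almost every point is a Lebesgue point of $\beta$ [EG, §§4.8, 5.6]. Denote the Lebesgue value by $\beta^*$. For $v\in B$, the measure $|Dv|$ vanishes on $\mathcal H^{N-1}$-null sets [AFP, Lemma 3.76]. The weighted total variation
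$$
\Phi(\beta;v)=\int_\Omega\beta^*\,d|Dv|
$$
is therefore well defined. It is linear and monotone in $\beta$, it is convex in $v$ when $\beta\ge0$, and
$$
|\Phi(\beta;v)|\le\|\beta\|_\infty\operatorname{TV}(v).\tag{1}
$$
The free energy is
$$
F(\eta,\theta)=\tfrac12\|\nabla\eta\|^2+\int_\Omega\hat g(\eta)\,dx+\Phi(\alpha(\eta);\theta)\quad\text{on }X,
$$
and we put $F=+\infty$ on $K\setminus X$. On $K$, the quantity $1+F$ is comparable to $1+\|\nabla\eta\|^2+\operatorname{TV}(\theta)$.

For $u=(\eta,\theta)\in X$ and $\xi=(f,k)\in H$, we write $\xi\in\partial F(u)$ to mean that
$$
\langle f,w\rangle=\langle\nabla\eta,\nabla w\rangle+\langle g(\eta),w\rangle+\Phi(\alpha'(\eta)w;\theta)\qquad\text{for all }w\in V,\tag{A}
$$
$$
\langle k,v-\theta\rangle\le\Phi(\alpha(\eta);v)-\Phi(\alpha(\eta);\theta)\qquad\text{for all }v\in B.\tag{B}
$$

A **weak solution** is a curve $u=(\eta,\theta):[0,\infty)\to K$ with $u(0)=u_0$ such that
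$$
u\in C([0,\infty);H)\cap W^{1,2}_{\rm loc}((0,\infty);H),\qquad F(u)\in L^1_{\rm loc}([0,\infty))\cap L^\infty_{\rm loc}((0,\infty)),\tag{2}
$$
$$
-(\eta_t,\alpha_0(\eta)\theta_t)\in\partial F(u)\quad\text{for a.e. }t>0.\tag{3}
$$
These are conditions (S0)–(S2) of [MSW, Definition 2.1]. A weak solution is **energy-dissipative** if $F(u(\cdot))$ agrees almost everywhere with a nonincreasing function; this is (S3). The appendix checks that our conventions agree with those of [MSW].

### The result

**Theorem.**

**(a)** *There exists a weak solution.*

**(b)** *Every weak solution is energy-dissipative. In fact, for all $0<s<t$,*
$$
F(u(t))+\int_s^t\!\!\int_\Omega\big(\eta_t^2+\alpha_0(\eta)\theta_t^2\big)\,dx\,d\tau=F(u(s))<\infty .
$$

**(c)** *The ω-limit set in $H$ of every weak solution is a nonempty compact subset of $K$. For each of its points $(\eta_\infty,\theta_\infty)$, the function $\theta_\infty$ is constant, and $\eta_\infty\in H^2(\Omega)$ solves $-\Delta\eta_\infty+g(\eta_\infty)=0$ with zero Neumann data.*

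Parts (a) and (b) contain Main Theorem 1 of [MSW], and part (c) contains Main Theorem 2.

### Previous work

Moll and Shirakawa [MS] proved existence of solutions for $N\ge2$. Energy-dissipative solutions were introduced in one dimension by Shirakawa and Watanabe [SW]. The best result I know for the present problem is that of Moll, Shirakawa and Watanabe [MSW].

Their proof discretizes time, adds a Laplacian to the equation for $\theta$, and smooths both the Euclidean norm and the initial data. It then develops Γ-convergence for time-dependent weighted total variations. This is used to prove convergence of the term $\alpha'(\eta)|D\theta|$, strong convergence of $\nabla\eta$, and convergence of the energies.

The later treatments of Dirichlet conditions [MSW2] and dynamic boundary conditions [NS] also use Γ-convergence. The well-posedness theory in [MiS] concerns the system with an additional Laplacian and regular data.

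### What is new

The new ingredient is Proposition 3. It says that (A) and (B) together are equivalent to the existence of $G\in L^2(\Omega)$ with
$$
F(z)\ge F(u)+\langle\xi,z-u\rangle-\int_\Omega G\,|z-u|^2\,dx\qquad\text{for all }z\in X,\tag{$*$}
$$
and it gives an explicit $G$. This lets us treat the nonconvex functional $F$ much like a convex one.

As a result, the time step is our only approximation parameter. We need no Γ-convergence, and none of the three convergence statements listed above. We use no result from the literature on this system and no abstract existence theorem.

To my knowledge, part (b) is also new. It matters for (c) as well. The large-time argument in the arXiv version of [MSW] starts, in Remark 6.1, from a dissipation inequality derived for the constructed solution. Part (b) supplies that inequality for every solution.

The general strategy is classical. The scheme is De Giorgi's method of minimizing movements (see [AGS]). Basing a gradient flow theory on closedness of the subdifferential and a chain rule follows Brezis [B] and, for nonconvex energies, Rossi and Savaré [RS]. Dividing the test function by the mobility, as in Step 2 of Section 4, is an idea from [MSW, Lemma 3.2].

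## 2. Preliminaries

Besides Sobolev calculus and $H^2$-regularity for the Neumann Laplacian, we use three textbook facts [AFP, Chapter 3]:

- The embedding $BV(\Omega)\subset L^1(\Omega)$ is compact.
- $\operatorname{TV}$ is lower semicontinuous in $L^1$.
- If $T$ is a truncation onto an interval, then $|D(Tv)|\le|Dv|$ as measures.

Positive constants $c,C$ depend only on $\Omega$, the given nonlinearities and $\|\theta_0\|_\infty$. The constants $C_z$ and $C_\tau$ may also depend on their subscripts.

The theorem involves $\hat g$ and $\alpha$ only on $[0,1]$. Outside this interval, we replace them by their tangent lines at $0$ and $1$. Then $g$ and $\alpha'$ are bounded and Lipschitz, and $\alpha\ge\delta$ is still convex. Since $g(0)\le0\le g(1)$ and $\alpha'(0)=0\le\alpha'(1)$, truncating the argument to $[0,1]$ increases neither $\hat g$ nor $\alpha$. Hence the componentwise truncation $P:H\to K$ satisfies
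$$
F(Pz)\le F(z)\qquad(z\in X).\tag{4}
$$

**Lemma 1.** *If $\beta\in V$ and $v\in B$, then $\beta v\in B$ and*
$$
D(\beta v)=\beta^*Dv+v\nabla\beta\,dx.\tag{5}
$$
*The sets $\{u\in K:F(u)\le R\}$, $R<\infty$, are compact in $H$. In particular, $F$ is lower semicontinuous on $K$.*

*Proof.* For $\varphi\in C^1_c(\Omega;\mathbb R^N)$ we claim that
$$
\int_\Omega v\operatorname{div}(\beta\varphi)\,dx=-\int_\Omega\beta^*\varphi\cdot dDv .
$$
This holds for the mollifications of $\beta$. They converge to $\beta$ in $H^1_{\rm loc}$, and to $\beta^*$ boundedly and $|Dv|$-almost everywhere. The claim follows, and it is (5).

For $\beta\ge0$, taking the supremum over $\varphi$ gives
$$
\Phi(\beta;v)=\sup\Big\{\int_\Omega v\operatorname{div}(\beta\varphi)\,dx:\ \varphi\in C^1_c(\Omega;\mathbb R^N),\ |\varphi|\le1\Big\}.\tag{6}
$$
So, for nonnegative weights, $\Phi$ is jointly sequentially lower semicontinuous under weak $H^1$ convergence of $\beta$ and strong $L^2$ convergence of $v$.

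A sequence $(\eta_n,\theta_n)\in K$ with $F\le R$ is bounded in $H^1\times BV$ and in $L^\infty$. A subsequence converges in $H$ to some $(\eta,\theta)\in K\cap X$, with $\eta_n\rightharpoonup\eta$ and $\alpha(\eta_n)\rightharpoonup\alpha(\eta)$ in $H^1$. Each term of $F$ is lower semicontinuous along this subsequence, so $F(\eta,\theta)\le R$. ∎

## 3. The subgradient inequality

The first observation is that the weight in (B) can be changed, at a cost that involves no derivative of $v$ or $\theta$.

**Lemma 2.** *Suppose that $(\eta,\theta)\in X$ and $k\in L^2(\Omega)$ satisfy (B), and put $a=\alpha(\eta)$. For all $v\in B$ and $0\le r\in V$,*
$$
\langle k,r(v-\theta)\rangle\le\Phi(ar;v)-\Phi(ar;\theta)+\int_\Omega a\,|v-\theta|\,|\nabla r|\,dx .
$$

*Proof.* Both sides are positively homogeneous in $r$, so we may assume $r\le1$. Let $v_r=\theta+r(v-\theta)$. By (5),
$$
|Dv_r|\le(1-r^*)|D\theta|+r^*|Dv|+|v-\theta||\nabla r|\,dx .
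$$
Integrate $a^*$ against this inequality, using $a^*r^*=(ar)^*$, and apply (B) to $v_r$. ∎

**Proposition 3.** *Let $u=(\eta,\theta)\in X$ and $\xi=(f,k)\in H$.*

1. *If $\xi\in\partial F(u)$, then $(*)$ holds with $G=C(1+|k|+|\nabla\eta|)$.*
2. *If $(*)$ holds with some $G\in L^2(\Omega)$, then $\xi\in\partial F(u)$.*

*Proof of 1.* Let $z=(w,v)\in X$, and put $p=w-\eta$ and $q=v-\theta$. We change one variable at a time.

Since $\alpha$ is convex and $g$ is Lipschitz,
$$
\alpha(w)-\alpha(\eta)\ge\alpha'(\eta)p,\qquad \hat g(w)-\hat g(\eta)\ge g(\eta)p-Cp^2 .
$$
Therefore (A), tested with $p$, gives
$$
F(w,\theta)-F(\eta,\theta)\ge\langle f,p\rangle+\tfrac12\|\nabla p\|^2-C\|p\|^2.\tag{7}
$$

Next apply Lemma 2 with $r=\alpha(w)/\alpha(\eta)$, so that $ar=\alpha(w)$. We have $|r-1|\le C|p|$ and
$$
a\nabla r=\alpha'(w)\nabla p+\big(\alpha'(w)-r\alpha'(\eta)\big)\nabla\eta .
$$
Since $\alpha'$ is bounded and Lipschitz, $a|\nabla r|\le C(|\nabla p|+|p||\nabla\eta|)$. Thus
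$$
F(w,v)-F(w,\theta)\ge\langle k,q\rangle-C\|q\|\,\|\nabla p\|-C\int_\Omega(|k|+|\nabla\eta|)\,|p|\,|q|\,dx.\tag{8}
$$
Add (7) and (8). Young's inequality absorbs $C\|q\|\|\nabla p\|$ into $\frac12\|\nabla p\|^2$ at the cost of $C\|q\|^2$, and $(*)$ follows.

*Proof of 2.* In $(*)$ take $z=(\eta+\varepsilon w,\theta)$ with $w\in V$. By (1) and Taylor's formula, $F(z)-F(u)$ equals $\varepsilon$ times the right side of (A), up to $O(\varepsilon^2)$. The term containing $G$ is also $O(\varepsilon^2)$. Letting $\varepsilon\to0$ from both sides gives (A).

Now take $z=(\eta,\theta+\varepsilon(v-\theta))$, with $v\in B$ bounded and $0<\varepsilon<1$. By $(*)$ and convexity,
$$
\varepsilon\langle k,v-\theta\rangle-O(\varepsilon^2)\le F(z)-F(u)\le\varepsilon\big(\Phi(\alpha(\eta);v)-\Phi(\alpha(\eta);\theta)\big).
$$
This gives (B) for bounded $v$. For general $v\in B$, apply it to the truncations of $v$. These converge to $v$ in $L^2$ and have no larger weighted variation. ∎

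## 4. Existence: proof of (a)

**Step 1: the scheme.** Fix $h\in(0,1)$. Starting from $u_0$, let $u_i=(\eta_i,\theta_i)$ minimize $F+Q_i$ over $K$, where
$$
Q_i(w,v)=\frac1{2h}\int_\Omega\big(|w-\eta_{i-1}|^2+m_i|v-\theta_{i-1}|^2\big)\,dx .
$$
Here $m_i=\alpha_0(\eta_{i-1})$ for $i\ge2$. In the first step we use the constant $m_1=\alpha_0(0)$, because $\eta_0$ need not lie in $H^1$.

A minimizer $u_i\in K\cap X$ exists by Lemma 1. For all $i\ge1$ we have $m_i\in V$ and $\delta\le m_i\le C$. Comparison with $u_{i-1}$ gives
$$
F(u_i)+\frac ch\|u_i-u_{i-1}\|^2\le F(u_{i-1})\qquad(i\ge2).\tag{9}
$$

By (4), and since $Q_i(Pz)\le Q_i(z)$, the point $u_i$ also minimizes $F+Q_i$ over $X$. Expand $Q_i$ around $u_i$ in the inequality $F(z)\ge F(u_i)+Q_i(u_i)-Q_i(z)$. The result is $(*)$ at $u_i$, with the constant $G=C/h$ and with
$$
\xi_i=-\frac1h\big(\eta_i-\eta_{i-1},\ m_i(\theta_i-\theta_{i-1})\big).
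$$
Part 2 of Proposition 3 gives $\xi_i\in\partial F(u_i)$. Part 1 then improves the error term:
$$
(*)\text{ holds for }(u_i,\xi_i)\text{ with }G_i=C(1+|\xi_i|+|\nabla\eta_i|).\tag{10}
$$

**Step 2: the smoothing estimate.** Fix $z=(w,v)\in K\cap X$, and put $d_i=\|\eta_i-w\|^2$ and $e_i=\|\theta_i-v\|^2$. We use the inequality $2\langle x-y,x\rangle\ge\|x\|^2-\|y\|^2$.

Testing (A) with $\eta_i-w$ and using (1) gives
$$
\frac{d_i-d_{i-1}}h+\|\nabla\eta_i\|^2\le C_z+C_1\operatorname{TV}(\theta_i).
$$
In Lemma 2 take $r=1/m_i$. The left side becomes $h^{-1}\langle\theta_i-\theta_{i-1},\theta_i-v\rangle$. Since $c\le\alpha(\eta_i)/m_i\le C$ and $|v-\theta_i|\le C$, we obtain
$$
\frac{e_i-e_{i-1}}h+c_1\operatorname{TV}(\theta_i)\le C_z+C\|\nabla m_i\|.
$$
Here $\nabla m_1=0$, and $\|\nabla m_i\|\le C\|\nabla\eta_{i-1}\|$ for $i\ge2$.

Multiply the second inequality by $L=(C_1+1)/c_1$, add the first, and use Young's inequality:
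$$
\frac{(d_i+Le_i)-(d_{i-1}+Le_{i-1})}h+\|\nabla\eta_i\|^2+\operatorname{TV}(\theta_i)\le C_z+\tfrac12\|\nabla\eta_{i-1}\|^2 .
$$
The last term is absent when $i=1$, so on summation it is absorbed by the left side. Hence
$$
\|u_n-z\|^2+h\sum_{i=1}^nF(u_i)\le C\|u_0-z\|^2+C_z\,nh.\tag{11}
$$
By (9), the sum is at least $nF(u_n)$. Taking $z=0$ gives
$$
F(u_n)\le C\Big(1+\frac1{nh}\Big).\tag{12}
$$

**Step 3: compactness.** Let $u^h,m^h,\xi^h,G^h$ equal $u_i,m_i,\xi_i,G_i$ on $((i-1)h,ih]$. Let $\hat u^h=(\hat\eta^h,\hat\theta^h)$ be the piecewise affine curve with $\hat u^h(ih)=u_i$. Then $\xi^h=-(\hat\eta^h_t,m^h\hat\theta^h_t)$.

Given $\tau>0$ and $h<\tau/2$, choose $j$ with $\tau/2\le jh\le\tau$. Summing (9) over $i>j$ and using (12) gives
$$
\int_\tau^\infty\|\hat u^h_t\|^2\,dt\le\frac1h\sum_{i>j}\|u_i-u_{i-1}\|^2\le C_\tau .
$$
In particular, $\|u_i-u_{i-1}\|\le C_\tau\sqrt h$ for $i>j$. By (12) and Lemma 1, the points $u_i$ with $i\ge j$, and the segments joining them, lie in a compact subset of $H$ independent of $h$. Also, $G^h$ is bounded in $L^2((\tau,T)\times\Omega)$ for each finite $T$.

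Apply the Arzelà–Ascoli theorem, weak compactness and a diagonal argument. We obtain a sequence $h\to0$, a curve $u=(\eta,\theta):(0,\infty)\to K$ and a function $G$ such that, on every compact interval $I\subset(0,\infty)$,
$$
\hat u^h\to u,\quad u^h\to u,\quad m^h\to\alpha_0(\eta)\qquad\text{in }L^2(\Omega),\text{ uniformly on }I,
$$
$$
\hat u^h_t\rightharpoonup u_t,\quad G^h\rightharpoonup G\qquad\text{in }L^2(I\times\Omega).
$$
Since $m^h$ is uniformly bounded, also $\xi^h\rightharpoonup\xi:=-(\eta_t,\alpha_0(\eta)\theta_t)$ in $L^2(I;H)$.

By lower semicontinuity and Fatou's lemma, (12) and (11) give $F(u(t))\le C(1+1/t)$ and
$$
\|u(t)-z\|^2+\int_0^tF(u)\,ds\le C\|u_0-z\|^2+C_z\,t\qquad(z\in K\cap X).
$$
Thus $\limsup_{t\downarrow0}\|u(t)-u_0\|\le C\|u_0-z\|$. Mollification of zero extensions shows that $K\cap X$ is dense in $K$, so $u(t)\to u_0$ as $t\downarrow0$. This proves (2) and the initial condition.

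**Step 4: the equations.** Fix $z\in X$ and a compact interval $I\subset(0,\infty)$. By (10),
$$
|I|\,F(z)\ge\int_I\Big(F(u^h)+\langle\xi^h,z-u^h\rangle-\int_\Omega G^h|z-u^h|^2\,dx\Big)dt .
$$
The functions $z-u^h$ are uniformly bounded, so both $z-u^h$ and $|z-u^h|^2$ converge strongly in $L^2(I\times\Omega)$. The last two terms therefore converge. The first is lower semicontinuous, by Lemma 1 and Fatou's lemma. Hence the same inequality holds for $(u,\xi,G)$.

Since $I$ is arbitrary, the inequality in $(*)$ holds for this $z$ at almost every time. Now choose a countable dense subset of
$$
\{(z,F(z)):z\in X\}\subset L^4(\Omega)^2\times\mathbb R .
$$
At almost every time, the inequality holds for all members of this subset, and so by continuity for all $z\in X$. Part 2 of Proposition 3 gives (3). ∎

## 5. The energy identity: proof of (b)

Let $u$ be any weak solution, and put
$$
E(t)=F(u(t)),\qquad\xi=-(\eta_t,\alpha_0(\eta)\theta_t),\qquad G=C(1+|\xi|+|\nabla\eta|).
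$$
By Lemma 1, $E$ is lower semicontinuous. Together with (2), this shows that $u(t)\in X$ for every $t>0$. Also $\xi,G\in L^2(I\times\Omega)$ for every compact interval $I\subset(0,\infty)$.

Fix such an $I$. For small $s$ of either sign, write $y_s(t)=u(t+s)-u(t)$. Proposition 3 gives, for almost every $t\in I$,
$$
E(t+s)-E(t)\ge\langle\xi(t),y_s(t)\rangle-\int_\Omega G(t)|y_s(t)|^2\,dx.\tag{13}
$$
As $s\to0$, we have $y_s/s\to u_t$ in $L^2(I;H)$. The functions $y_s$ are uniformly bounded and tend to zero in measure, so $Gy_s\to0$ in $L^2(I;H)$ by dominated convergence. Hence
$$
\int_I\!\int_\Omega G|y_s|^2\,dx\,dt\le\|Gy_s\|_{L^2(I;H)}\,\|y_s\|_{L^2(I;H)}=o(|s|).
$$
Multiply (13) by a smooth function $\phi\ge0$ supported in the interior of $I$, and integrate:
$$
-s\int E\phi'\,dt\ge s\int\langle\xi,u_t\rangle\,\phi\,dt+o(|s|).
$$
Since $s$ may have either sign, it follows that
$$
E'=\langle\xi,u_t\rangle=-\int_\Omega\big(\eta_t^2+\alpha_0(\eta)\theta_t^2\big)\,dx
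$$
in the sense of distributions. Thus $E$ agrees almost everywhere with a nonincreasing, locally absolutely continuous function $J$ having this derivative. In particular, $u$ is energy-dissipative.

It remains to show that $E(t)=J(t)$ for every $t>0$. Lower semicontinuity gives $E(t)\le J(t)$. For the converse, apply $(*)$ at time $\tau$ with $z=u(t)$. Since $u$ is bounded, for almost every $\tau$ we get
$$
E(t)\ge J(\tau)-\gamma(\tau)\|u(t)-u(\tau)\|,\qquad\gamma=\|\xi\|+C\|G\|\in L^2_{\rm loc}((0,\infty)).
$$
Average over $\tau\in(t,t+s)$. By Cauchy–Schwarz, the averaged error is at most $\|\gamma\|_{L^2(t,t+s)}\|u_t\|_{L^2(t,t+s;H)}$, which tends to zero as $s\downarrow0$. Thus $E(t)\ge J(t)$. ∎

## 6. Large-time behavior: proof of (c)

By (b), $\int_1^\infty\|u_t\|^2\,dt<\infty$, and $F(u(t))\le F(u(1))$ for $t\ge1$. By Lemma 1, the ω-limit set
$$
\bigcap_{s\ge1}\overline{u([s,\infty))}
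$$
is a decreasing intersection of nonempty compact subsets of $K$. It is therefore a nonempty compact subset of $K$.

Suppose that $t_n\to\infty$ and $u(t_n)\to(\eta_\infty,\theta_\infty)$ in $H$. Put $\varepsilon_n=\|u_t\|_{L^2(t_n,t_n+1;H)}$, so that $\varepsilon_n\to0$. Choose a time $s_n\in(t_n,t_n+1)$ at which (3) holds and $\|u_t(s_n)\|\le\varepsilon_n$. Since $\|u(s_n)-u(t_n)\|\le\varepsilon_n$, we have $u(s_n)\to(\eta_\infty,\theta_\infty)$ in $H$. The energy bound gives $\eta(s_n)\rightharpoonup\eta_\infty$ in $H^1$.

Taking $v=0$ in (B) gives
$$
\delta\operatorname{TV}(\theta(s_n))\le C\|\theta_t(s_n)\|\to0 .
$$
So $D\theta_\infty=0$, and $\theta_\infty$ is constant because $\Omega$ is connected.

By (1), the last term in (A) at time $s_n$ also tends to zero. Passing to the limit in (A),
$$
\langle\nabla\eta_\infty,\nabla w\rangle+\langle g(\eta_\infty),w\rangle=0
$$
for all $w\in V$, and by density for all $w\in H^1(\Omega)$. Regularity for the Neumann problem gives $\eta_\infty\in H^2(\Omega)$ with zero normal derivative. ∎

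## Appendix. Agreement of conventions

The proof above does not use this appendix. We check that two differences in wording do not affect the notion of solution.

Suppose that $\beta_j\rightharpoonup\beta$ in $H^1$ with $|\beta_j|\le R$. Suppose also that $v_j,v\in B$, that $v_j\to v$ in $L^2$, and that $\operatorname{TV}(v_j)\to\operatorname{TV}(v)$. Applying the lower semicontinuity given by (6) to both weights $R\pm\beta_j$ yields
$$
\Phi(\beta_j;v_j)\to\Phi(\beta;v).\tag{14}
$$
The same device of complementary weights is used in [MSW, Lemma 4.4].

**The weighted variation.** For $0\le\beta\in V$, [MSW] defines $\Phi_0(\beta;v)$ as the supremum of $\int v\operatorname{div}\psi\,dx$ over compactly supported fields with $|\psi|\le\beta$ and $\operatorname{div}\psi\in L^2$. Signed weights are handled by splitting them into positive and negative parts.

The equality $\Phi_0=\Phi$ for $v\in B$ is known, and is recalled in Section 1 of [MSW]. Here is a proof. Formula (6) gives $\Phi_0\ge\Phi$. Conversely, the standard approximation theorem for BV functions gives smooth $v_j\to v$ in $L^2$ with $\operatorname{TV}(v_j)\to\operatorname{TV}(v)$. For every admissible $\psi$, (14) then gives
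$$
\int_\Omega v\operatorname{div}\psi\,dx=-\lim_j\int_\Omega\nabla v_j\cdot\psi\,dx\le\lim_j\Phi(\beta;v_j)=\Phi(\beta;v).
$$

**Exceptional times.** In (3), the null set of times is independent of the test function. Allowing it to depend on the test function gives the same solutions. Indeed, by (14) it suffices to test (A) on a countable $H^1$-dense subset of each set $\{w\in V:|w|\le n\}$, $n\in\mathbb N$. Likewise, it suffices to test (B) on countably many $v$ for which the pairs $(v,\operatorname{TV}(v))$ are dense in $\{(v,\operatorname{TV}(v)):v\in B\}\subset L^2(\Omega)\times\mathbb R$.
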